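\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\out}{out}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\Inject}{\textnormal{\textsc{Inject}}}
\newcommand{\sm}{\setminus}

\title{Expander Pruning with Optimal Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many vertices must be discarded after each edge deletion in
order to keep an expander expanding. Given an $m$-edge graph of conductance
$\phi$, our deterministic online algorithm withstands $\Omega(\phi m)$
deletions, prunes $O(1/\phi)$ vertices after every one of them, and maintains
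conductance $\Omega(\phi)$. All three bounds are optimal up to constant factors.
For example, in a graph of conductance $1/10$ no deletion costs more than $180$
vertices, however large the graph is. Earlier online algorithms with worst-case
recourse lost polylogarithmic factors in all three parameters. The amortized
running time matches that of the pruning algorithm of Saranurak and Wang.

A second algorithm, which prunes edges after a randomized preprocessing step,
lowers the worst-case update time from $\tO(1/\phi^2)$ to a nearly optimal
$\tO(1/\phi)$. In directed expanders, by contrast, we show that one deletion can
force linearly many vertices to be pruned at once.
\end{abstract}

\section{Introduction}

\subsection{Keeping an Expander Alive}

A graph is a \emph{$\phi$-expander} if the number of edges in each of its cuts is
at least $\phi$ times the volume (total degree) of the smaller side. Many dynamic
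graph algorithms split their input into expanders and treat each piece
separately. When an edge is deleted, however, a piece may stop being an expander;
it may even become disconnected.

The usual remedy is \emph{expander pruning}: give up a few vertices so that the
rest is again an expander. Pruning is a central component of dynamic algorithms
for minimum spanning forests~\cite{NSW}, graph sparsifiers~\cite{BBG}, and
connectivity and $2$-edge connectivity~\cite{MPY}. The calling algorithm has to
process everything that is pruned, so its worst-case guarantees depend on the
number of vertices given up in a single step. This number is the \emph{recourse},
and it is the subject of this paper:
\begin{quote}
How much of an expander must be given up in response to one edge deletion?
\end{quote}

\subsection{Amortized and Worst-Case Recourse}

On average, the answer is $\Theta(1/\phi)$. Saranurak and
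Wang~\cite[Theorem~1.3]{SW} handle up to $\phi m/10$ deletions in an $m$-edge
$\phi$-expander, prune volume at most $8t/\phi$ during the first $t$ of them, and
keep conductance $\phi/6$. Their algorithm can prune a very large set in one step.
If an adversary slowly wears down the boundary of a large region, the region may
be kept whole until its boundary crosses a threshold, and then it is dropped all
at once.

Avoiding such jumps requires dismantling the region gradually, in an order that
leaves an expander at every moment. Meierhans, Probst Gutenberg, and
Saranurak~\cite{MPS} gave the first algorithm that does so. It has worst-case
recourse and update time $\tO(1/\phi^2)$, keeps conductance $\tOm(\phi)$, and
handles $\tOm(\phi m)$ deletions.\footnote{The notations $\tO$ and $\tOm$ hide
factors that are polylogarithmic in $m$.} A variant without the running time
guarantee has recourse $\tO(1/\phi)$. They also obtain recourse $O(1/\phi)$ with
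conductance $\Omega(\phi)$ when all deletions are known in
advance~\cite[Section~2]{MPS}. This leaves open whether an online algorithm must
pay logarithmic factors, even for constant $\phi$ and unlimited computation, and
whether the update time must be quadratic in $1/\phi$.

\subsection{Our Results: Optimal Worst-Case Recourse}

Our main result (Theorem~\ref{thm:main}) shows that neither amortization nor
knowledge of the future saves more than a constant factor. For any online sequence
of at most $\phi m/72$ deletions, our algorithm prunes at most $18/\phi$ vertices
per deletion and keeps conductance $\phi/18$. It is deterministic, needs no
preprocessing, and takes $O(\phi^{-2}\log m)$ amortized time per deletion, as
in~\cite{SW}. The same bounds hold up to constants when we prune and count edges
instead of vertices (Corollary~\ref{cor:edge}). The recourse, the conductance, and
the number of deletions are each optimal (Theorem~\ref{thm:lower}).

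\paragraph{Freezing the certificate.}
Like the algorithm of~\cite{MPS}, ours keeps a well-connected core, together with
a flow in which every other surviving vertex sends its degree to the core. When an
edge is deleted, each unit of flow on it is traced back to a vertex through which
no flow passes, and that vertex is pruned. The recourse is then at most the
congestion of the flow. The difficulty is that the core shrinks over time, so the
flow has to be carried further and further. In~\cite{MPS} this is done by adding up
logarithmically many flows, which are rebuilt periodically.

We use a single flow and never reroute it outside the core. Whenever a layer of
vertices leaves the core, the flow is extended across that layer and then frozen.
Edges receive extra capacity once, at the moment they leave the core, and so the
congestion does not accumulate over the layers. Each new layer emits flow of its
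own, which can force further layers out. We show that this cascade stays small,
because the capacity that expansion guarantees on its boundary exceeds, by a
constant factor, all of the flow that it creates.

\subsection{Our Results: Nearly Optimal Worst-Case Update Time}

The running time in Theorem~\ref{thm:main} is amortized. Our second algorithm
(Theorem~\ref{thm:fast}) takes $\tO(1/\phi)$ time in the worst case, which up to
logarithmic factors is the time needed to write down its output. This improves on
the worst-case bound of~\cite{MPS}, and on the amortized bound of~\cite{SW}, by a
factor of about $1/\phi$. Unlike those algorithms, it prunes edges and it needs
$\tO(m/\phi)$ randomized preprocessing time. It works against an adaptive
adversary. Table~\ref{tab} compares the results. We do not know whether the exact
bounds of Theorem~\ref{thm:main} can be combined with worst-case time
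$\mathrm{poly}(\phi^{-1}\log m)$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lllll}
\hline
 & Recourse & Conductance & Deletions & Time per deletion\\
\hline
\cite{SW} & $O(1/\phi)$ amortized & $\Omega(\phi)$ & $\Omega(\phi m)$ & $O(\phi^{-2}\log m)$ amortized\\
\cite{MPS} & $\tO(1/\phi^2)$ & $\tOm(\phi)$ & $\tOm(\phi m)$ & $\tO(1/\phi^2)$\\
\cite{MPS}, variant & $\tO(1/\phi)$ & $\tOm(\phi)$ & $\tOm(\phi m)$ & --\\
Theorem~\ref{thm:main} & $O(1/\phi)$ & $\Omega(\phi)$ & $\Omega(\phi m)$ & $O(\phi^{-2}\log m)$ amortized\\
Theorem~\ref{thm:fast} & $\tO(1/\phi)$ & $\tOm(\phi)$ & $\tOm(\phi m)$ & $\tO(1/\phi)$\\
\hline
\end{tabular}
\caption{Online pruning algorithms. Bounds are worst-case unless marked otherwise.
The last row prunes edges and uses randomized preprocessing.}\label{tab}
\end{table}

\subsection{Our Results: Directed Graphs}

Amortized pruning extends to directed graphs~\cite{BPS,HKPW,SP}, and one might
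expect the same of worst-case pruning. For vertex pruning this is false
(Theorem~\ref{thm:directed}). There are directed $\frac18$-expanders on $n$
vertices in which deleting an arbitrarily small constant fraction of the arcs
forces some step to prune $\Omega(\psi n)-1$ vertices, if conductance $\psi$ is to
be kept. This holds even when the deletions are known in advance.

\subsection{Related Work}

Bagchi et al.~\cite{BBCES} show that an expander contains a large expander after a
batch of adversarial faults. Nanongkai, Saranurak, and Wulff-Nilsen~\cite{NSW} and
Bernstein et al.~\cite{BBG} give forms of pruning with subpolynomial worst-case
update time, in which the underlying expander may still change greatly in one step.
Haeupler and Roeyskoe~\cite{HR} and Chuzhoy and Parter~\cite{CP} prune specially
constructed routing graphs, whereas our input is an arbitrary expander. The work
closest to ours is~\cite{MPS}. The rule of tracing flow back to a vertex with no
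inflow is theirs, and Theorem~\ref{thm:fast} uses their main theorem as a black
box.

Inside the core, our first algorithm runs the trimming procedure of Saranurak and
Wang~\cite{SW}, which builds on the push-relabel method~\cite{GT} and its local
version~\cite{HRW}. Our addition is a second push-relabel process, on the same
flow, that carries the flow across the trimmed vertices. (We do not retain the bound
of~\cite{SW} on the number of edges leaving the pruned set.) Keeping a partial
solution extendable by means of an inequality for all small sets is an idea of
Friedman and Pippenger~\cite{FP}. In Claim~\ref{clm:cascade} we bound a cascade by
merging its stages into one set and charging that set against multiplicative slack
in the original graph. Arguments of this form are used for pruning
in~\cite{BBCES}, and by Durvasula and Roughgarden~\cite[Theorem~1]{DR} for cascading
attacks in restaking networks.

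Our second algorithm embeds a witness expander using the cut-matching game of
Khandekar, Rao, and Vazirani~\cite{KRV}, and then passes deletions on to the
witness, as in~\cite{CK,BPS,HKPW}. The saving comes from building the witness on
only $O(\phi m)$ connected clusters, formed in the manner of
Frederickson~\cite{Fre}.

\section{Model}

\paragraph{Graphs and expansion.}
Let $G=(V,E)$ be a connected undirected graph with $m\ge1$ edges. Parallel edges
are allowed and loops are not. We write $\vol(S)=\sum_{v\in S}\deg(v)$, and
$e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. Let
$\partial(S)=e(S,V\sm S)$. Without a subscript, these quantities always refer to
the original graph $G$. We assume that $G$ is a $\phi$-expander for a given
$\phi\in(0,1]$, that is,
\begin{equation}\label{eq:exp}
\partial(S)\ge\phi\vol(S)\qquad\text{whenever }\vol(S)\le m.
\end{equation}

\paragraph{Vertex pruning.}
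An adversary, who sees the state of the algorithm, deletes edges one at a time.
Let $G_t$ be the graph after $t$ deletions. A vertex pruning algorithm maintains
sets $\emptyset=P_0\subseteq P_1\subseteq\cdots$, choosing $P_t$ before it sees the
next deletion. Its \emph{recourse} is $\max_t|P_t\sm P_{t-1}|$. It \emph{keeps
conductance $\psi$} if, for every $t$ and every partition $(S,S')$ of $V\sm P_t$, at
least $\psi\min\{\vol(S),\vol(S')\}$ edges of $G_t$ join $S$ to $S'$. As
in~\cite{SW}, volumes here use the original degrees. This implies the same bound
for the current degrees. The algorithm has access to the adjacency lists of $G$ and
to zero-initialized memory.

\paragraph{Edge pruning.}
An edge pruning algorithm maintains subgraphs $G=H_0\supseteq H_1\supseteq\cdots$
with $H_t\subseteq G_t$, where isolated vertices are dropped. Its recourse is
$\max_t|E(H_{t-1})\sm E(H_t)|$. It keeps conductance $\psi$ if each $H_t$ is a
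$\psi$-expander with respect to its own degrees. Applications often use pruning in
this form; see, e.g.,~\cite{MPY}.

\paragraph{Flows.}
Each edge gives two opposite arcs, written $vw$ and $wv$. A \emph{flow} $f$ assigns
integers to the arcs so that $f(vw)=-f(wv)$. For disjoint $S$ and $T$, let $f(S,T)$
be the sum of $f$ over the arcs from $S$ to $T$, and let
$\out_f(v)=f(\{v\},V\sm\{v\})$. Functions on vertices are extended to sets by
summation. In particular, $\out_f(S)=f(S,V\sm S)$.

\section{Flows Can Be Extended Without Rerouting}\label{sec:plan}

This section constructs the flow that guides our algorithm. No edges are deleted
here. The only operation adds one unit of supply at a vertex, and
Section~\ref{sec:main} translates deletions into such operations. Fix
\[
C:=\lceil 5/\phi\rceil,\qquad\text{so that}\qquad 5\le C\phi\le6.
\]

\paragraph{Plans.}
Consider a set $W\subseteq V$, a supply $s\colon V\to\mathbb Z_{\ge0}$, and a flow
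$f$. We call $K:=V\sm W$ the \emph{core}. An edge is a \emph{core edge} if both of
its endpoints are in $K$, and it is \emph{frozen} if it has an endpoint in $W$. The
\emph{load} of a vertex is $\mu(v):=s(v)-\out_f(v)$. The triple $(W,s,f)$ is a
\emph{plan} if:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $|f|\le C$ on core edges, and $|f|\le3C$ on all edges;
\item $f(wv)\ge C$ for every arc with $w\in W$ and $v\in K$;
\item $\mu(v)\le\deg(v)$ for $v\in K$, and $\mu(v)\le-\deg(v)$ for $v\in W$.
\end{enumerate}
Thus a vertex of $W$ sends out at least its supply plus its degree, and a core
vertex absorbs at most its degree. Our first lemma, which is essentially the
certificate of~\cite{SW}, says that the core of a plan is well connected.

\begin{lemma}\label{lem:core}
Let $(W,s,f)$ be a plan, let $S\subseteq K$ have $\vol(S)\le m$, and put
$\delta=e(S,K\sm S)$. Then
\begin{align}
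f(W,S)+s(S)&\le C\delta+\vol(S),\label{eq:inflow}\\
4\vol(S)+s(S)&\le2C\delta.\label{eq:corecut}
\end{align}
\end{lemma}

\begin{proof}
By (P3), $s(S)+f(W,S)-f(S,K\sm S)=\mu(S)\le\vol(S)$, and by (P1),
$f(S,K\sm S)\le C\delta$. This gives~\eqref{eq:inflow}. Applying \eqref{eq:exp},
(P2), and \eqref{eq:inflow} in turn,
\[
5\vol(S)\le C\,e(W,S)+C\delta\le f(W,S)+C\delta\le2C\delta+\vol(S)-s(S),
\]
which is~\eqref{eq:corecut}.
\end{proof}

\paragraph{Adding one unit of supply.}
We start from the plan $(\emptyset,0,0)$. For a core vertex $u$, the procedure
$\Inject(u)$ increases $s(u)$ by one and then restores a plan. While it runs, the
vertices are divided into $W$, the current core $K$, and a set $X$ of \emph{open}
vertices, which have left the core during this call. Each vertex $v$ has two
heights, $\ell(v)$ and $\ell'(v)$. Both start at $0$ and persist between calls. The
rules for a vertex depend on its status:
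\begin{center}
\begin{tabular}{llll}
\hline
Status of $v$ & Quota & Height function & An arc $vw$ is \emph{usable} if\\
\hline
$v\in K$ & $\deg(v)$ & $\ell$ & $w\in K$ and $f(vw)<C$\\
$v\in X$ & $-\deg(v)$ & $\ell'$ & $w\in K\cup X$ and $f(vw)<3C$\\
\hline
\end{tabular}
\end{center}
A vertex of $K\cup X$ is \emph{overloaded} if its load exceeds its quota. Let $h$ be
the least integer with
\begin{equation}\label{eq:h}
\left(1+\tfrac1{6C}\right)^{h-1}>2m,
\end{equation}
so $h=O(C\log m)$. While there is an overloaded vertex, choose one, call it $v$, let
$\lambda$ be its height function, and take the following step.
\begin{itemize}
\item \textbf{Push.} If some usable arc $vw$ has $\lambda(w)<\lambda(v)$, increase
$f(vw)$ by one.
\item \textbf{Raise.} Otherwise, increase $\lambda(v)$ by one.
\item \textbf{Evict.} If $v\in K$ and now $\ell(v)=h$, let
$S_j=\{w\in K:\ell(w)\ge j\}$, and choose $j\in\{2,\dots,h\}$ with
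$\vol(S_{j-1})\le(1+\frac1{2C})\vol(S_j)$. Increase $f$ to $C$ on every arc from
$S_j$ to $K\sm S_j$; we call this the \emph{top-up}. Then move $S_j$ from $K$ to $X$.
\end{itemize}
The index $j$ exists by~\eqref{eq:h}, because $\vol(S_h)\ge1$ and
$\vol(S_1)\le2m$. Between steps, every core vertex has $\ell<h$ and $\ell'=0$. When
no vertex is overloaded, the procedure moves all of $X$ into $W$ and returns.

\begin{lemma}\label{lem:extend}
Consider any sequence of $\sigma\le m/2$ calls to $\Inject$. Each call terminates
with a plan, and leaves $f$ unchanged on the edges that were frozen when it began.
The set $W$ only grows, and $\vol(W)\le\sigma/3$. With a suitable order of steps,
the calls take $O(\sigma C\log m)$ time in total.
\end{lemma}

\begin{proof}
Pushes and top-ups involve no vertex of $W$, so frozen edges are untouched. Write
$U=W\cup X$. In the claims below, $\sigma=s(V)$ is the number of calls begun so far.
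By induction, we may assume that the current call began with a plan.

\begin{claim}\label{clm:inv}
The following hold between steps.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(P1)} and \textup{(P2)} hold with $U$ in place of $W$.
\item If $vw$ is usable and $\lambda$ is the height function of $v$, then
$\lambda(w)\ge\lambda(v)-1$.
\item Core vertices have nonnegative load. If $v\in K\cup X$ has positive height
under its own height function, then its load is at least its quota.
\item An eviction of a set $S$ has total top-up at most $\vol(S)$, and
$\mu(U)\ge-2\vol(U)$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), pushes respect the capacities and never go from $K$ to $U$, and the top-up
sets $f=C$ on each new arc from $U$ to $K$.

For (b), a push along $vw$ can make only the arc $wv$ newly usable. In that case
$v$ and $w$ have the same status, and $wv$ leads uphill. A vertex is raised only
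when it has no usable arc leading downhill. An eviction creates usable arcs only
out of the evicted vertices, and these have $\ell'=0$.

For (c), only overloaded vertices push or are raised, and a push removes one unit.
A top-up lowers only the loads of the evicted vertices, whose new height is $0$.

For (d), consider the eviction of $S_j$. By (b), an arc from $S_j$ to $K\sm S_j$
with $f<C$ ends in $S_{j-1}\sm S_j$. There are at most $\vol(S_j)/(2C)$ such arcs,
and each is increased by at most $2C$. Next, for $v\in U$, let $\tau(v)$ be the
top-up on the arcs out of $v$ when it was evicted, so that $\tau(U)\le\vol(U)$. By
(c), the load of $v$ was at least $-\tau(v)$ just after the eviction. Since then it
has decreased only through pushes from $v$, and each push leaves it at least
$-\deg(v)$. Hence $\mu(v)\ge-\deg(v)-\tau(v)$, and we sum over $U$.
\end{proof}

One unit of supply may set off many evictions. We bound them all at once.

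\begin{claim}\label{clm:cascade}
Between steps, $\vol(U)\le\sigma/3$, and the core vertices of positive height have
total volume at most $5\sigma/3$.
\end{claim}

\begin{proof}
Loads sum to $\sigma$. By Claim~\ref{clm:inv}(c,d), the core vertices of positive
height have volume at most $\mu(K)=\sigma-\mu(U)\le\sigma+2\vol(U)$. So the first
assertion implies the second, and it suffices to show that an eviction preserves
the first. Evicted vertices have positive core height, so just after an eviction
$\vol(U)\le\sigma/3+5\sigma/3\le m$. We may therefore apply \eqref{eq:exp} to the
new set $U$. Together with Claim~\ref{clm:inv}(a,d), this gives
\[
5\vol(U)\le C\,\partial(U)\le f(U,K)=s(U)-\mu(U)
\le\underbrace{\sigma}_{\text{supply}}
+\underbrace{2\vol(U)}_{\text{created by evictions}}.
\]
Thus $\vol(U)\le\sigma/3$.
\end{proof}

Next we show that flow never gets stuck among the open vertices.

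\begin{claim}\label{clm:open}
No open vertex reaches height $\ell'=h$.
\end{claim}

\begin{proof}
Let $(W,s_0,f_0)$ be the plan at the start of the current call. Its core is
$K_0=K\cup X$. Put $T_j=\{v\in X:\ell'(v)\ge j\}$. Fix $j\ge2$ such that $T:=T_j$ is
nonempty, and let $\delta=e(T,K_0\sm T)$. By Claim~\ref{clm:cascade},
$\vol(T)\le m$, so Lemma~\ref{lem:core} applies to $T$ in the starting plan. In
particular, $\vol(T)\le C\delta/2$ by~\eqref{eq:corecut}.

We have $f(W,T)=f_0(W,T)$ and $s(T)\le s_0(T)+1$. Also $\mu(T)\ge-\vol(T)$ by
Claim~\ref{clm:inv}(c). Using \eqref{eq:inflow} and $1\le\vol(T)$,
\[
f(T,K_0\sm T)=f(W,T)+s(T)-\mu(T)\le C\delta+3\vol(T)\le\tfrac52C\delta.
\]
Suppose that $q$ of the $\delta$ arcs from $T$ to $K_0\sm T$ are usable. These carry
at least $-3C$ each, and the others carry exactly $3C$. Hence
$3C\delta-6Cq\le\frac52C\delta$, and so
\[
q\ge\frac{\delta}{12}\ge\frac{\vol(T)}{6C}.
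\]
By Claim~\ref{clm:inv}(b), the heads of these $q$ arcs have $\ell'\ge j-1\ge1$. They
are therefore open and lie in $T_{j-1}\sm T_j$. It follows that
$\vol(T_{j-1})\ge(1+\frac1{6C})\vol(T_j)$. If $T_h$ were nonempty, \eqref{eq:h} would
give $\vol(T_1)>2m$, which is impossible.
\end{proof}

It remains to count steps. Define the \emph{excess} as the sum, over overloaded
vertices, of load minus quota. Adding a unit of supply increases it by at most one.
Evicting $S$ increases it by at most $3\vol(S)$, since quotas fall by $2\vol(S)$ and
the top-up is at most $\vol(S)$. Pushes and raises do not increase it. By
Claim~\ref{clm:cascade}, the total increase is at most $2\sigma$.

Arrange the steps into \emph{walks}. A walk starts at any overloaded vertex, stays
there after a raise, and follows the arc after a push. It ends when an eviction
occurs, or when it pushes to a vertex that is not overloaded after the push. The
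latter event lowers the excess by one, so there are at most $2\sigma+\sigma/3$
walks. A walk visits open vertices first and core vertices afterwards. In each of
these two parts its height lies between $0$ and $h$, falls with every push, and
rises by one with every raise. The number of pushes in a walk is thus at most
$2h+1$ plus its number of raises. By Claim~\ref{clm:cascade}, the vertices that have
ever been raised have total volume at most $2\sigma$. By Claim~\ref{clm:open}, each
is raised at most $2h$ times. So there are $O(\sigma h)$ steps in all. In particular
every call terminates. At that point (P3) holds because no vertex is overloaded,
and (P1) and (P2) hold by Claim~\ref{clm:inv}(a).

To find arcs for pushes, a vertex scans its adjacency list once for each status and
positive height. (At height $0$ it is raised immediately.) One scan suffices, because
heights never fall and an arc $vw$ becomes usable again only through a push from a
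higher vertex $w$. Scanning therefore takes $O(\sigma h)$ time. We keep a list of the
overloaded vertices and, for each positive core height, a list of its vertices and
their total volume. Evicting $S$ then takes $O(h+\vol(S))$ time. The total time is
$O(\sigma h)=O(\sigma C\log m)$.
\end{proof}

\section{Frozen Flows Give Optimal Recourse}\label{sec:main}

The pruning algorithm maintains a plan on the original graph $G$, the pruned set
$P$, and a second flow $g$, initially zero. The flow $g$ is the part of the frozen
flow that is still in use. The deletion of an edge $e=\{u,v\}$ is processed in two
stages, and we regard $e$ as deleted only when both are complete.
\begin{enumerate}
\item \textbf{Prepay.} Call $\Inject(u)$ $3C$ times and then $\Inject(v)$ $3C$
times, stopping as soon as $e$ is frozen. If $e$ is frozen already, no call is
made. After each call, set $g=f$ on every newly frozen edge that has not been
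deleted.
\item \textbf{Backtrack.} Name the endpoints of $e$ so that $g(uv)\ge0$. While
$g(uv)>0$, perform the following round. Decrease $g(uv)$ by one and set $x=u$. As
long as some arc $wx$ has $g(wx)>0$, decrease $g(wx)$ by one and set $x=w$. Finally,
add $x$ to $P$.
\end{enumerate}
Each round terminates, because each of its moves lowers $\sum|g|$. The purpose of
the first stage is the following property:
\begin{equation}\label{eq:prepaid}
\text{every deleted core edge has contributed $3C$ to the supply of each endpoint.}
\end{equation}
This supply compensates for any flow that the plan later sends along the edge.

\begin{lemma}\label{lem:live}
Suppose that at most $m/2$ calls to $\Inject$ are made. After every call (with its
update of $g$), every round, and every deletion:
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=*]
\item if $g(wx)>0$, then $w\in W$, the edge has not been deleted, and
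$g(wx)\le f(wx)$;
\item $P\subseteq W$, and no arc into a vertex of $P$ has $g>0$;
\item $\out_g(x)\ge\deg(x)$ for every $x\in W\sm P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a call. It changes neither $f$ nor $g$ on previously frozen edges. This
preserves (G2), and it preserves (G3) for the old vertices of $W$. On newly frozen
edges, (G1) holds because $f$ is negative on every arc from $K$ to $W$, by (P2).

Now let $x$ be a new vertex of $W$, and compare $g(xw)$ with $f(xw)$ on each of its
edges. If the edge was frozen before the call, then $f(wx)>0$ by (P2), so
$g(wx)\le f(wx)$ by (G1); that is, $g(xw)\ge f(xw)$. If the edge is newly frozen and
not deleted, then $g(xw)=f(xw)$. If it is newly frozen and deleted, then
$g(xw)=0\ge f(xw)-3C$, and by \eqref{eq:prepaid} it has contributed $3C$ to $s(x)$.
Summing and applying (P3),
\[
\out_g(x)\ge\out_f(x)-s(x)=-\mu(x)\ge\deg(x).
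\]

A round only moves values of $g$ toward zero, so it preserves (G1), and it preserves
(G2) for the vertices pruned earlier. Its final vertex $x$ was the tail of an arc
with $g>0$, so $x\in W$, and no arc into $x$ has $g>0$. The round lowers $\out_g$
only at $x$, which is then in $P$, so (G3) is preserved. Finally, $g$ is zero on $e$
when the deletion of $e$ is complete.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an $m$-edge $\phi$-expander. For any online sequence of at most
$\phi m/72$ deletions, the algorithm above has recourse at most $18/\phi$ and keeps
conductance $\phi/18$. Moreover $\vol(P_t)\le12t/\phi$, and the first $t$ deletions
take $O(t\phi^{-2}\log m)$ time in total.
\end{theorem}

\begin{proof}
The first $t$ deletions make $\sigma\le6Ct\le36t/\phi\le m/2$ calls, so
Lemmas~\ref{lem:extend} and~\ref{lem:live} apply. They give
$\vol(P_t)\le\vol(W)\le12t/\phi$. By (G1) and (P1), a deletion causes at most
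$3C\le18/\phi$ rounds, and each round prunes at most one vertex.

For the running time, keep at each vertex a list of the incoming arcs with $g>0$.
Each move of a round then takes constant time. The number of moves is at most the
total amount of flow ever copied into $g$, which is at most $3C\vol(W)\le C\sigma$.
The time is therefore dominated by the calls, which take
$O(\sigma C\log m)=O(t\phi^{-2}\log m)$.

For the conductance, let $S$ be the side of smaller volume in a partition of
$V\sm P_t$, so $\vol(S)\le m$. Put $S_K=S\cap K$ and $S_W=S\cap W$. Let $a$ be the
number of edges of $G_t$ between $S_W$ and $(V\sm P_t)\sm S$, and let $b$ be the
number of edges of $G_t$ between $S_K$ and $K\sm S$. Since $K\cap P_t=\emptyset$, at
least $a+b$ edges of $G_t$ cross the partition.

Suppose that $p$ of the edges between $S_K$ and $K\sm S$ have been deleted. Then
$e(S_K,K\sm S)=b+p$, and $s(S_K)\ge3Cp$ by~\eqref{eq:prepaid}. Lemma~\ref{lem:core}
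now gives
\begin{equation}\label{eq:liveCore}
f(W,S_K)\le Cb+\vol(S_K)\qquad\text{and}\qquad2\vol(S_K)\le Cb.
\end{equation}
By (G1) and (G2), an arc leaving $S_W$ with $g>0$ either lies on one of the $a$ edges
or enters $S_K$. Arcs of the first kind carry at most $3C$ each. Arcs of the second
kind carry at most $f(W,S_K)$ in total, by (G1) and (P2). Hence (G3) yields
\[
\vol(S_W)\le\out_g(S_W)\le3Ca+f(W,S_K).
\]
Adding $\vol(S_K)$ and applying both parts of~\eqref{eq:liveCore},
\[
\vol(S)\le3Ca+Cb+2\vol(S_K)\le3Ca+2Cb\le\frac{18}{\phi}\,(a+b).\qedhere
\]
\end{proof}

A pruned vertex may have large degree. To bound the number of lost edges as well, we
use a standard degree reduction. There is a constant $\alpha>0$ such that, for every
$d$, one can construct in $O(d)$ time a bounded-degree graph on $d$ vertices in
which each set of $i\le d/2$ vertices has at least $\alpha i$ outgoing edges (see,
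e.g.,~\cite{CGL}).

\begin{corollary}\label{cor:edge}
After $O(m)$ preprocessing time, a deterministic edge pruning algorithm handles
$\Omega(\phi m)$ deletions with recourse $O(1/\phi)$, conductance $\Omega(\phi)$, and
amortized time $O(\phi^{-2}\log m)$.
\end{corollary}

\begin{proof}
Form $G'$ by replacing each vertex $v$ with such a graph on $\deg(v)$ \emph{ports},
and attaching each edge of $G$ to its own port at either end. Then $G'$ has $2m$
vertices and bounded degree. Let $Y$ be a set of at most $m$ ports. Assign each
vertex of $G$ to the side that holds the majority of its ports, and let $r$ be the
total number of ports in the minority. Both sides of the resulting cut of $G$ have
volume at least $|Y|-r$. Thus
\[
\partial_{G'}(Y)\ge\max\{\alpha r,\ \phi(|Y|-r)-r\}=\Omega(\phi|Y|),
\]
where we use the first term if $r\ge\phi|Y|/4$ and the second otherwise. So $G'$ is
an $\Omega(\phi)$-expander.

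Apply Theorem~\ref{thm:main} to $G'$, and let $H_t$ consist of the edges of $G_t$
whose two ports are unpruned. Each pruned port removes at most one edge. Given a cut
of $H_t$, place every unpruned port on the side of its vertex, assigning the vertices
outside $H_t$ arbitrarily. This gives a cut of the pruned $G'$ with the same crossing
edges and at least as much volume on each side.
\end{proof}

\section{Lower Bounds for Undirected Graphs}

A simple example shows that Theorem~\ref{thm:main} and Corollary~\ref{cor:edge} are
tight, even against offline algorithms with unlimited time.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $N\ge2$ be integers, and put $\phi=1/(2k)$ and $m=Nk$. There is an
$m$-edge $\phi$-expander with a sequence of $2\phi m$ deletions such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item after $t<2\phi m$ deletions, every connected subgraph of $G_t$ omits at least
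$t/(2\phi)$ vertices and $t/(2\phi)$ edges of $G$;
\item after $2\phi m$ deletions, no component has more than $1/(2\phi)$ vertices;
\item every connected subgraph of $G$ that omits at most $N-2$ vertices has
conductance at most $2\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ consist of $N=2\phi m$ paths of $k$ edges, called legs, that share one
endpoint. If $S$ avoids this center, then each leg meeting $S$ contributes at least
$1$ to $\partial(S)$ and at most $2k-1$ to $\vol(S)$. So $G$ is a $\phi$-expander.
Delete the edges at the center one at a time. After $t<N$ deletions every component
misses at least $t$ legs, which gives (a), and (b) is immediate. A subgraph as in (c)
contains two whole legs. Cutting one of them off at the center shows that its
conductance is at most $1/(2k-1)\le2\phi$.
\end{proof}

By part (a), an algorithm that reports its changes also needs $\Omega(1/\phi)$ time
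per deletion.

\section{Clustering Gives Fast Worst-Case Updates}

We now match this time bound up to logarithmic factors. We represent $G$ by a
\emph{witness} graph with $\Theta(\phi m)$ vertices and conductance $\tOm(1)$, and we
prune the witness instead. Two known results are needed.

\begin{fact}[{\cite[Theorem~1.3]{MPS}}]\label{fact:mps}
There is a deterministic algorithm that, given a $\psi$-expander with $M$ edges and
up to $\tOm(\psi M)$ online deletions, spends $\tO(1/\psi^2)$ worst-case time per
deletion and adds $\tO(1/\psi^2)$ vertices per deletion to an initially empty pruned
set. The current graph induced on the unpruned vertices is always an
$\tOm(\psi)$-expander. Here the hidden factors are polylogarithmic in $M$.
\end{fact}

\begin{fact}[The cut-matching game~\cite{KRV}]\label{fact:krv}
For even $N$, there is a randomized algorithm with total time $\tO(N)$ that plays
$O(\log^2N)$ rounds. In each round it names a bisection of an $N$-element set and
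receives an arbitrary perfect matching across it. With probability at least $1/2$,
every set of $i\le N/2$ elements has $\Omega(i)$ outgoing edges in the union of the
matchings, counted with multiplicity.
\end{fact}

\paragraph{Clusters.}
Let $z=\lceil1/\phi\rceil$. We may assume that $m\ge9z$, since otherwise
$\phi m=O(1)$ and no deletions need to be supported.

\begin{lemma}\label{lem:cluster}
In $O(m)$ time, $E$ can be partitioned into an even number of connected subgraphs,
each with between $z$ and $6z$ edges.
\end{lemma}

\begin{proof}
Root a spanning tree, and assign each non-tree edge to one of its endpoints. We
process the vertices from the leaves up. Each vertex $v$ passes to its parent a
connected \emph{remainder} that contains $v$ and has fewer than $z$ edges. The pieces
available at $v$ are its assigned non-tree edges and, for each child, the child's
remainder together with the tree edge to $v$. Each piece contains $v$ and has at most
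$z$ edges. Accumulate the pieces one at a time, and output the accumulated subgraph
whenever it reaches $z$ edges. What is left is the remainder of $v$.

Each output has fewer than $2z$ edges. Merge the remainder of the root into an
output that shares a vertex with it. All outputs now have fewer than $3z$ edges, so
there are at least three. If their number is odd, merge two that share a vertex.
Both merges are possible because $G$ is connected.
\end{proof}

Call these subgraphs \emph{clusters}, and let $N=\Theta(\phi m)$ be their number.
Choose a \emph{root} vertex in each cluster; different clusters may have the same
root.

\begin{lemma}\label{lem:match}
Given a bisection of the clusters, one can find in $\tO(m/\phi)$ time a perfect
matching across it, together with a path in $G$ between the roots of each matched
pair. Each path has $O(\phi^{-1}\log m)$ edges, and each edge of $G$ lies on
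$O(\log m)$ paths.
\end{lemma}

\begin{proof}
Let $\vol(S)\le m$. A cluster rooted in $S$ either contains an edge leaving $S$ or
contributes at least $2z$ to $\vol(S)$. By \eqref{eq:exp}, the number of clusters
rooted in $S$ is therefore at most
\begin{equation}\label{eq:roots}
\partial(S)+\frac{\vol(S)}{2z}\le\frac32\,\partial(S).
\end{equation}

Suppose that $a$ clusters on each side are still unmatched. Place a unit source at the
root of each of them on the first side, and a unit sink at the root of each on the
second. Give every edge capacity $3$, and consider any flow that routes some of the
sources to sinks. By \eqref{eq:roots}, its net value across $S$ is at most
$\frac32\partial(S)$ in either direction. If $q$ arcs leaving $S$ are unsaturated,
then $3\partial(S)-6q\le\frac32\partial(S)$, so
$q\ge\partial(S)/4\ge\phi\vol(S)/4$. The same holds for the arcs entering $S$. In the
residual graph, the volume of any forward or backward ball thus grows by a factor
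$1+\phi/4$ per step until it exceeds $m$. Two sets of volume greater than $m$
intersect, so the residual graph has diameter at most some $L=O(\phi^{-1}\log m)$.

Consequently the blocking flow algorithm of Dinitz~\cite{Din} routes all $a$ units in
$O(L)$ phases. Each phase takes $O(m)$ time, as the capacities are constant. Every
augmenting path uses at most $L$ edges of $G$, so the flow decomposes, apart from
cycles, into $a$ paths of total length at most $aL$. At least half of them have length
at most $2L$. Keep these paths, match their clusters, and repeat with the rest. There
are $O(\log m)$ repetitions, and each uses an edge at most three times.
\end{proof}

\begin{theorem}\label{thm:fast}
Let $G$ be an $m$-edge $\phi$-expander. There is a randomized preprocessing step that
takes $\tO(m/\phi)$ time and succeeds with probability at least $1-m^{-10}$. If it
succeeds, then a deterministic edge pruning algorithm handles any online sequence of
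up to $\tOm(\phi m)$ deletions with conductance $\tOm(\phi)$, recourse $\tO(1/\phi)$,
and worst-case update time $\tO(1/\phi)$.
\end{theorem}

\begin{proof}
Play the game of Fact~\ref{fact:krv} on the clusters $O(\log m)$ times independently,
answering each bisection by Lemma~\ref{lem:match}. This produces $r=O(\log^3m)$
matchings in $\tO(m/\phi)$ time. The witness $F$ is their union, with one copy of
each parallel edge retained. With probability at least $1-m^{-10}$ some game succeeds.
In that case $F$ has maximum degree at most $r$ and conductance $\Omega(1/r^2)$, and
it has $\Omega(\phi m)$ edges because it is connected.

The \emph{link} of an edge of $F$ is the union of its two clusters and the path between
their roots. It is a connected subgraph of $G$ with at most $D=O(\phi^{-1}\log m)$
edges. Every edge of $G$ lies in at least one link and in at most
$\kappa=O(r\log m)$ links. We store these incidences in both directions, which takes
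$\tO(m)$ time.

Run the algorithm of Fact~\ref{fact:mps} on $F$. An edge of $F$ \emph{survives} if it
has not been deleted and neither endpoint has been pruned. When an edge $e$ of $G$ is
deleted, delete from $F$ each surviving edge whose link contains $e$. Let $H_t$ be the
union of the links of the surviving edges. Then $H_0=G$, and
$H_t\subseteq H_{t-1}\cap G_t$.

A deletion in $G$ causes at most $\kappa$ deletions in $F$, so $\tOm(\phi m)$
deletions are supported. Each deletion in $F$ takes $\tO(1)$ time and ends the
survival of $\tO(1)$ edges. We maintain $H_t$ by keeping, for each edge of $G$, the
number of surviving links that contain it. Removing a link takes $O(D)$ time and
removes at most $D$ edges. The time and the recourse are thus $\tO(1/\phi)$.

The surviving edges of $F$ form a $\psi$-expander for some $\psi=\tOm(1)$ with
$\psi\le1$. Fix a partition $(S,S')$ of the vertices of $H_t$. Among the surviving
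links, let $a$ lie inside $S$, let $a'$ lie inside $S'$, and let $x$ meet both sides.
Links are connected, so $x\le\kappa\,\partial_{H_t}(S)$. Divide the endpoints of the
surviving edges of $F$ according to the side that contains their roots. The two parts
have volumes at least $2a$ and $2a'$ in the surviving witness, and every surviving
edge between them has a link that meets both sides. Hence $x\ge2\psi\min\{a,a'\}$.
Finally, every edge of $H_t$ that touches $S$ lies in one of $a+x$ links, and likewise
for $S'$. Therefore
\[
\min\{\vol_{H_t}(S),\vol_{H_t}(S')\}\le2D\bigl(\min\{a,a'\}+x\bigr)
\le\frac{3Dx}{\psi}\le\frac{3D\kappa}{\psi}\,\partial_{H_t}(S).
\]
So $H_t$ has conductance at least $\psi/(3D\kappa)=\tOm(\phi)$.
\end{proof}

\section{Lower Bounds for Directed Graphs}

In a directed graph, degrees count both incoming and outgoing arcs. Conductance $\psi$
requires at least $\psi\min\{\vol(S),\vol(S')\}$ arcs in \emph{each} direction across
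every partition $(S,S')$. Two large groups of vertices can now depend on each other,
one for its outgoing arcs and the other for its incoming arcs. Such a pair cannot be
dismantled gradually.

\begin{theorem}\label{thm:directed}
For all integers $N,d\ge1$, there is a simple Eulerian directed $\frac18$-expander
with $n=(2N+1)d$ vertices and $m=3Nd^2$ arcs, and a sequence of $m/(3N)$ deletions,
with the following property. Every vertex pruning algorithm, online or offline, that
keeps conductance $\psi>0$ has recourse at least
\[
4\psi d-1=\frac{4\psi n}{2N+1}-1.
\]
\end{theorem}

\begin{proof}
Take disjoint sets $R,A_1,B_1,\dots,A_N,B_N$ of $d$ vertices each. For every $i$,
include all arcs from $R$ to $A_i$, from $A_i$ to $B_i$, and from $B_i$ to $R$.

A complete bipartite graph has conductance at least $1/2$. Indeed, the smaller side of
a cut contains fractions $x$ and $y$ of the two classes with $x+y\le1$, and its ratio
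of boundary to volume is $(x+y-2xy)/(x+y)\ge1/2$. If we ignore directions, our graph
contains the complete bipartite graph between $R$ and the other vertices, and this
accounts for at least half of every degree. Its undirected conductance is thus at
least $1/4$. Since the graph is Eulerian, half of the arcs of each cut go in each
direction, and it is a directed $\frac18$-expander.

Delete the $d^2$ arcs from $A_1$ to $B_1$ in any order, and let $n_t$ be the number of
unpruned vertices of $A_1\cup B_1$ after $t$ deletions. Suppose that $n_t\ge2$. Each of
these vertices has the minimum degree $2d$, so it is the smaller side of its singleton
cut. It must therefore retain at least $2\psi d$ outgoing and $2\psi d$ incoming arcs.
Arcs out of $A_1$ go only to $B_1$, and arcs into $B_1$ come only from $A_1$. It
follows that both sets have at least $2\psi d$ unpruned vertices, so $n_t\ge4\psi d$.
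It also follows that some arc from $A_1$ to $B_1$ remains, so $t<d^2$.

Now $n_0=2d\ge2$ and $n_{d^2}\le1$. The first deletion after which $n_t\le1$ prunes at
least $4\psi d-1$ vertices.
\end{proof}

\end{document}
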